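# A Hörmander–Malliavin theorem for Wigner densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franz, Léandre and Schott proved that a canonical pair has a Wigner density in $H^{\kappa,p}$, $2\le p\le\infty$, if the state has $\kappa$ trace-class derivatives. We extend this to the sharp range of exponents in $1\le p\le\infty$, to any finite number of modes, and to nonlinear quantum stochastic dynamics. Our main result removes the hypothesis on the state. For subquadratic Hamiltonians and Lipschitz noise coefficients, we give a necessary and sufficient condition for the Wigner density to become smooth at a given rate from every initial state. The condition has a bracket form, but Hörmander's classical condition is neither necessary nor sufficient for it.

## 1. Setting and results

### 1.1 Setting

Let $Z=(Q_1,\dots,Q_d,P_1,\dots,P_d)$ act on $L^2(\mathbb R^d)$, with $[Z_a,Z_b]=iJ_{ab}$ and $J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}$. A *state* is a positive operator of trace one. The Wigner density $w_A$ of a trace-class operator $A$ is the function on $\mathbb R^{2d}$ whose characteristic function is $\operatorname{tr}(Ae^{i\xi\cdot Z})$. Put $\langle z\rangle=(1+|z|^2)^{1/2}$. For $s\ge0$ and $1\le p\le\infty$, let
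$$\|w\|_{s,p}=\|\langle D\rangle^sw\|_p+\sum_{|\alpha|\le s}\|\partial^\alpha w\|_p,\qquad \gamma_p=d\max(2/p-1,\,0),$$
and let $H^{s,p}$ be the Banach space with this norm.

Let $S_k$ be the space of smooth functions whose derivatives of every order $\ge k$ are bounded. Write $f^w$ for the Weyl quantization of $f$. Fix a real $h\in S_2$ and $\ell=(\ell_1,\dots,\ell_n)$ with $\ell_j\in S_1$, and put
$$g_x(z)=h(z)-\sum_j\operatorname{Im}\big(\overline{\ell_j(x)}\,\ell_j(z)\big).$$
We assume throughout:

**(H)** $\ \sup_{x,z}|\partial_z^\alpha g_x(z)|<\infty$ for $|\alpha|\ge2$.

This is automatic if each $\ell_j$ is real, affine or bounded. With $H=h^w$ and $L_j=\ell_j^w$, consider
$$\partial_t\rho_t=\mathcal L\rho_t:=-i[H,\rho_t]+\sum_j\Big(L_j\rho_tL_j^*-\tfrac12L_j^*L_j\rho_t-\tfrac12\rho_tL_j^*L_j\Big).\tag{1}$$
Its solution semigroup $\Phi_t$ is constructed in Lemma 7. We write $w_t=w_{\Phi_t\rho}$.

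Equation (1) is the master equation of the Hudson–Parthasarathy equation [HP]
$$dU_t=\Big(\sum_j(L_j\,dA_j^+-L_j^*\,dA_j)-\big(iH+\tfrac12\textstyle\sum_jL_j^*L_j\big)dt\Big)U_t$$
with vacuum noise. So $w_t$ is the Wigner density of the non-commuting tuple $U_t^*ZU_t$, which is in general a nonlinear functional of the noise. Our proofs use only (1).

### 1.2 Previous results

Theorem 7.2 of Franz, Léandre and Schott [FLS] concerns one canonical pair of field operators. If the derivatives (iterated commutators) of the state up to order $\kappa$, in two suitably independent directions, are trace class, then the Wigner density lies in $H^{\kappa,p}$ for $2\le p\le\infty$. Their stated goal is a quantum version of Malliavin's hypoellipticity theorem. They leave open the weakening of their hypotheses and the application to quantum stochastic differential equations.

The closest other results known to me are the following.

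* **Fixed states.** Trace-class commutators up to order $2d+2$ imply $w\in L^1$ (Rondeaux; see [AKN, Proposition 2.1]). Toft proved sharp embeddings between Schatten symbol classes and Besov spaces (see [T]). At $t=0$, the positive half of Theorem 1 below is closely related to those embeddings.
* **Linear dynamics** ($h$ quadratic, $\ell$ linear). Schubert and Plastow [SP] relate decoherence to Hörmander's condition. Fagnola and Girotti [FG] describe regularisation by algebraic conditions of controllability type.
* **Nonlinear dynamics.** Galkowski and Zworski [GZ] treat the same symbol classes under ellipticity and a condition similar to (H). Smith [S] treats Schrödinger Hamiltonians with linear noise and a step-two Hörmander condition. Both estimate the classical Fokker–Planck evolution and compare it with (1) for smooth data. Regularisation by polynomial dissipation, which creates moments, is studied in [CGM].

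I know of no earlier necessary and sufficient condition for smoothing outside the linear case.

### 1.3 New results

Say that $\rho$ satisfies $(C_\kappa)$ if $(\operatorname{ad}Z_a)^m\rho$, defined as a form on Schwartz functions, is trace class for all $a$ and all $m\le\kappa$. Mixed commutators are not required.

**Theorem 1.** *Let $\kappa\ge0$ be an integer, let $s\ge0$, and let the state $\rho$ satisfy $(C_\kappa)$. Then $\sup_{0\le t\le1}\|w_t\|_{s,p}<\infty$ provided that*
$$s\le\kappa\ \text{ and }\ 2\le p\le\infty,\qquad\text{or}\qquad s<\kappa-\gamma_p\ \text{ and }\ 1\le p<2.$$
*For every other pair $(s,p)$ there is a pure state, with all commutators of order $\le\kappa$ trace class, such that $w_0\notin H^{s,p}$.*

The case $d=1$, $t=0$, $p\ge2$ implies [FLS, Theorem 7.2]; see §5.3. Theorem 1 also shows that the exact number of commutators needed for $w\in L^1$ is $d+1$.

For the main theorem, define the drift
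$$b(x)=J(\nabla g_x)(x)=J\Big(\nabla h-\sum_j\operatorname{Im}(\bar\ell_j\nabla\ell_j)\Big)(x).$$
It is globally Lipschitz by (H). Let $x_t$ and $y_t$ be its trajectories from $x$ and $y$. The role of the Malliavin matrix is played by the deterministic two-point function
$$\Gamma_t(x,y)=\int_0^t|\ell(x_\sigma)-\ell(y_\sigma)|^2\,d\sigma .$$
Put $f_0=\ell$ and $f_{i+1}=b\cdot\nabla f_i$. For real $\ell$ these are the iterated Poisson brackets of $\ell$ with $h$. Below, $\sup_\rho$ runs over all states.

**Theorem 2 (main theorem).** *Let $\theta>0$. The following are equivalent.*

(a) *There are $c,C>0$ such that $\Gamma_t(x,y)\ge c\,t|x-y|^\theta-C$ for all $x,y$ and $0<t\le1$.*

(b) *For some $s>0$ and some $p\in[2,\infty]$, we have $\sup_\rho\|w_t\|_{s,p}\le Ct^{-s/\theta}$ for $0<t\le1$.*

(c) *For all $s\ge0$ and all $p\in[1,\infty]$, we have $\sup_\rho\|w_t\|_{s,p}\le C_{s,p}\,t^{-(s+\gamma_p)/\theta}$ for $0<t\le1$.*

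*If $f_{r+1}$ is globally Lipschitz for an integer $r\ge0$ with $(2r+3)\theta>2$, they are also equivalent to the bracket condition*

(d) *There are $c,C>0$ such that $\sum_{i=0}^r|f_i(x)-f_i(y)|^{2/(2i+1)}\ge c|x-y|^\theta-C$ for all $x,y$.*

Under (a), the semigroup property gives $w_t\in\bigcap_{s,p}H^{s,p}$ for every state and every $t>0$. There is also a criterion that involves no rate.

**Theorem 3.** *Let $2\le p\le\infty$. The following are equivalent.*

(i) *For each $t\in(0,1]$, $\Gamma_t(x,y)\to\infty$ uniformly as $|x-y|\to\infty$.*

(ii) *For each $t\in(0,1]$, $\sup_\rho\|w_t(\cdot+\delta)-w_t\|_p\to0$ as $\delta\to0$.*

*If (i) fails, then for all small $t$ and every $s>0$ some state has $w_t\notin H^{s,p}$.*

The next two corollaries evaluate the criterion. Phase-space coordinates are written $(\mathsf q,\mathsf p)$.

**Corollary 4.** *Suppose $b(x)=Bx+O(1)$ and $\ell(x)=\Lambda x+O(1)$, with $B,\Lambda$ real-linear. If $\bigcap_{i\ge0}\ker\Lambda B^i\ne\{0\}$, then (i) fails. Otherwise (a)–(c) hold exactly for $\theta\le2/(2r+1)$, where $r$ is the least integer with $\bigcap_{i\le r}\ker\Lambda B^i=\{0\}$.*

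**Corollary 5 (anharmonic chain with noise at one end).** *Let*
$$h=\tfrac12|\mathsf p|^2+\sum_{i\le d}V_i(\mathsf q_i)+\sum_{i<d}U_i(\mathsf q_{i+1}-\mathsf q_i),\qquad \ell=\mathsf q_1+i\beta\mathsf p_1,$$
*with real $V_i,U_i\in S_2(\mathbb R)$ and $\beta\in\mathbb R$. Suppose that for each $i$ there is $R_i>0$ with $\inf_a|U_i'(a+R_i)-U_i'(a)|>0$. Then (a)–(c) hold with $\theta=2/(4d-1)$. For $\beta=0$ this exponent is optimal.*

The classical parabolic Hörmander condition is **not necessary**. In Corollary 5, $U_1$ may vanish on an interval, and then that condition fails on an open set.

It is also **not sufficient**. For $d=1$, $h=0$ and $\ell=(\cos\mathsf q,\sin\mathsf q,\cos\mathsf p,\sin\mathsf p)$, the classical generator is $\frac12\Delta$. But $\Gamma_t$ is bounded, so Theorem 3 rules out instantaneous smoothing.

**Method.** We follow the interference term between two coherent states, using a different classical trajectory on each side. The moving frame is Hepp's [He]; a semiclassical treatment of interference terms appears in [GLPS]. We also subtract $\ell(x_t)$ from $L$. This is the master-equation form of a Weyl shift of the noise, the algebraic Girsanov transformation of [FLS]. The key new step is the two-sided bound of Proposition 8, which is uniform in both trajectories.

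## 2. Preliminaries

Constants may depend on $d,h,\ell$ and on the exponents and seminorms in question. They never depend on $x$, $y$ or $t\in[0,1]$. By Gronwall's inequality,
$$C_0^{-1}|x-y|\le|x_t-y_t|\le C_0|x-y|.\tag{2}$$

We use the following standard facts [Z, Chapter 4], with bounds given by finitely many seminorms.

* Quantizations of $S_0$ symbols are bounded and form an algebra.
* $[Z_a,f^w]=i((J\nabla f)_a)^w$ and $(z_af)^w=\frac12(Z_af^w+f^wZ_a)$.
* If $f,g\in S_1$, then $[f^w,g^w]$ is bounded. This follows from the composition formula with first-order remainder, which involves only $\nabla f$ and $\nabla g$.

Let $T(x)=e^{iJx\cdot Z}$. Then $T(x)^*f^wT(x)=f(x+\cdot)^w$ and $T(x)T(y)=e^{iJx\cdot y/2}T(x+y)$. Let $e_0$ be the Gaussian ground state and put $e_x=T(x)e_0$. For $\varphi\in L^2(\mathbb R^d)$ we have, weakly,
$$\int|T(x)\varphi\rangle\langle T(x)\varphi|\,dx=(2\pi)^d\|\varphi\|^2I.\tag{3}$$

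For operators, $\|u\|$ and $\langle u,v\rangle$ denote the Hilbert–Schmidt norm and inner product. We have $\|u\|^2=(2\pi)^d\|w_u\|_2^2$ and $w_u(z)=\pi^{-d}\operatorname{tr}(uT(2z)\Pi)$, where $\Pi$ is parity. The latter formula gives
$$w_{T(x)uT(y)^*}(z)=e^{iJy\cdot x/2}\,e^{iJ(x-y)\cdot z}\,w_u\big(z-\tfrac{x+y}2\big).\tag{4}$$

A Fourier multiplier $m(D)$ acts on $e^{iJ\zeta\cdot z}v(z-\eta)$ by replacing $v$ with $m(D+J\zeta)v$. By Peetre's inequality and the mean value theorem, each Schwartz seminorm of the new profile is bounded by a seminorm of $v$ times
$$\begin{cases}C\langle\zeta\rangle^s,& m(\xi)=\langle\xi\rangle^s\ (s\in\mathbb R),\ \text{ or }\ m(\xi)=\xi^\alpha\ (|\alpha|\le s),\\ C\min(1,|\delta|\langle\zeta\rangle),& m(\xi)=e^{i\delta\cdot\xi}-1\ (|\delta|\le1).\end{cases}\tag{5}$$

Let $\mathcal S$ be the space of operators with Schwartz kernels. Let $Y_1,\dots,Y_{4d}$ be left and right multiplication by the $Z_a$. On kernels these are, up to signs, the position and momentum operators of $L^2(\mathbb R^{2d})$. For a word $I=(i_1,\dots,i_m)$ put $Y^I=Y_{i_1}\cdots Y_{i_m}$, and let
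$$\|u\|_{(m)}^2=\sum_{|I|\le m}\|Y^Iu\|^2,\qquad\|u\|_{(-1)}=0.$$
These norms define the topology of $\mathcal S$. The map $u\mapsto w_u$ is an isomorphism of $\mathcal S$ onto the Schwartz space.

Let $\mathcal O^m$ be the class of finite sums of maps $u\mapsto f^w(Y^Iu)g^w$ with $f,g\in S_0$ and $|I|\le m$. The facts above give
$$[Y_i,\mathcal O^m]\subset\mathcal O^m,\qquad\mathcal O^m\mathcal O^{m'}\subset\mathcal O^{m+m'},\qquad\|Xu\|\le C\|u\|_{(m)}\quad(X\in\mathcal O^m).$$
If $f\in S_m$, Taylor's formula writes $f=\sum_{|\alpha|\le m}z^\alpha f_\alpha$ with $f_\alpha\in S_0$. So left and right multiplication by $f^w$ lie in $\mathcal O^m$. The bounds depend only on the $S_m$ seminorms of $f$ and on its lower-order derivatives at $0$.

## 3. The two-trajectory estimate

Let $G,G'$ have real symbols in $S_2$, and let $M_j,M_j'$ have symbols in $S_1$. Assume that all these symbols vanish at $0$. For $k\in\mathbb C^n$ and $\phi\in\mathbb R$ put
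$$K_0u=-i(Gu-uG')+\sum_j\Big(M_juM_j'^*-\tfrac12M_j^*M_ju-\tfrac12uM_j'^*M_j'\Big),$$
$$Ku=K_0u+\sum_j\big(k_juM_j'^*-\bar k_jM_ju\big)-\tfrac12|k|^2u+i\phi u.\tag{6}$$

**Lemma 6.** *For $u\in\mathcal S$ and $m\ge0$,*
$$2\operatorname{Re}\sum_{|I|\le m}\langle Y^Iu,Y^IKu\rangle\le C_m\|u\|_{(m)}^2-\tfrac14|k|^2\|u\|_{(m-1)}^2,\tag{7}$$
$$2\operatorname{Re}\langle u,Ku\rangle\ge-2|k|^2\|u\|^2-C\|u\|_{(1)}^2.\tag{8}$$
*The constants depend only on the symbol seminorms and on the gradients at $0$ of the symbols of $G,G'$. They are independent of $k$ and $\phi$.*

*Proof.* Expanding the squares verifies the identity
$$2\operatorname{Re}\langle u,Ku\rangle=-\sum_j\|k_ju+M_ju-uM_j'\|^2+\sum_j\langle u,u[M_j',M_j'^*]\rangle.\tag{9}$$
The last sum is $O(\|u\|^2)$, and $\|M_ju-uM_j'\|\le C\|u\|_{(1)}$. This proves (8).

Apply (9) to each $Y^Iu$. Discard the squares with $|I|=m$, and use $\|v+v'\|^2\ge\frac12\|v\|^2-\|v'\|^2$ on the others. This gives
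$$2\operatorname{Re}\sum_{|I|\le m}\langle Y^Iu,KY^Iu\rangle\le C\|u\|_{(m)}^2-\tfrac12|k|^2\|u\|_{(m-1)}^2.$$

The commutators of $Z_a$ with $G,G'$ have symbols in $S_1$. Its commutators with $M_j,M_j'$ and their adjoints have symbols in $S_0$. Hence $[Y_i,K_0]\in\mathcal O^1$, and so $[Y^I,K_0]\in\mathcal O^m$ for $|I|\le m$. Likewise, the commutators of $Y^I$ with $u\mapsto M_ju$ and $u\mapsto uM_j'^*$ lie in $\mathcal O^{m-1}$; they vanish when $m=0$. Thus
$$\|[Y^I,K]u\|\le C\|u\|_{(m)}+C|k|\,\|u\|_{(m-1)}.$$
These commutators contribute at most $C\|u\|_{(m)}^2+\frac14|k|^2\|u\|_{(m-1)}^2$ to the left side of (7). ∎

Operators of the form (6) arise from the following identity. Let $L=c+M$ and $L'=c'+M'$ with $c,c'\in\mathbb C$, and put $k=c-c'$. With $\operatorname{Im}X=(X-X^*)/2i$,
$$\begin{aligned}LuL'^*-\tfrac12L^*Lu-\tfrac12uL'^*L'={}&MuM'^*-\tfrac12M^*Mu-\tfrac12uM'^*M'\\&+kuM'^*-\bar kMu-\tfrac12|k|^2u\\&+i\operatorname{Im}(\bar cM)u-iu\operatorname{Im}(\bar c'M')+i\operatorname{Im}(c\bar c')u.\end{aligned}\tag{10}$$

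**Lemma 7.** *For initial data in $\mathcal S$, equation (1) has a unique solution in $C^1([0,\infty);\mathcal S)$. The solution maps extend to a semigroup $\Phi_t$ of completely positive, trace-preserving contractions of the trace class.*

*Proof.* Take $c=c'=\ell_j(0)$ in (10). Then $\mathcal L$ has the form (6) with $k=0$, so (7) applies. The case $m=0$ gives uniqueness.

Let $E_\nu$ be the finite-rank spectral projection of the oscillator $\mathcal N=\sum Y_i^2$ for $[0,\nu]$. Conjugation by $e^{it\mathcal N}$ acts orthogonally on $(Y_i)$. Hence $E_\nu$ commutes with $\sum_{|I|\le m}(Y^I)^*Y^I$. By (7), the solutions of $\dot u=E_\nu\mathcal LE_\nu u$, $u(0)=E_\nu u_0$, satisfy $\|u(t)\|_{(m)}\le e^{C_mt}\|u_0\|_{(m)}$ for every $m$. Their time derivatives are also bounded in $\mathcal S$ on bounded intervals, since $\mathcal L\in\mathcal O^2$. Bounded subsets of $\mathcal S$ are relatively compact, so the Arzelà–Ascoli theorem yields a solution.

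Now compress $H$ and the $L_j$ to the span of the Hermite functions of degree $\le\nu$. Let $\mathcal L_\nu$ be the resulting bounded Lindblad generator. The maps $e^{t\mathcal L_\nu}$ are completely positive, trace-preserving contractions. Also $\mathcal L_\nu\to\mathcal L$ in $\mathcal S$, uniformly on compact subsets of $\mathcal S$. For $u\in\mathcal S$ we therefore have
$$\Phi_tu-e^{t\mathcal L_\nu}u=\int_0^te^{(t-\sigma)\mathcal L_\nu}(\mathcal L-\mathcal L_\nu)\Phi_\sigma u\,d\sigma\longrightarrow0$$
in trace norm. Density of $\mathcal S$ in the trace class finishes the proof. ∎

**Proposition 8.** *Put $u_t=u_t^{x,y}=T(x_t)^*\,\Phi_t(|e_x\rangle\langle e_y|)\,T(y_t)$. For all $m,N$, all $x,y$ and $0\le t\le1$,*
$$\|u_t\|_{(m)}\le C_{m,N}\,(1+\Gamma_t(x,y))^{-N},\tag{11}$$
$$\|u_t\|^2\ge e^{-2\Gamma_t(x,y)}-Ct.\tag{12}$$

*Proof.* Since $J\dot x_t=-(\nabla g_{x_t})(x_t)$, we have
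$$\tfrac d{dt}T(x_t)^*=i\big((\nabla g_{x_t})(x_t)\cdot Z+\text{a real scalar}\big)T(x_t)^*.$$
The adjoint formula holds for $T(y_t)$. Multiply (1) by $T(x_t)^*$ on the left and $T(y_t)$ on the right. Apply (10) with $c=\ell_j(x_t)$ and $c'=\ell_j(y_t)$. Up to a scalar, the last line of (10) changes $h$ into $g_{x_t}$ on the left and $g_{y_t}$ on the right.

We obtain $\dot u_t=K(t)u_t$, with $K(t)$ of the form (6). Here $k=\ell(x_t)-\ell(y_t)$, and $M_j$ and $G$ have the symbols
$$\ell_j(x_t+z)-\ell_j(x_t),\qquad g_{x_t}(x_t+z)-g_{x_t}(x_t)-(\nabla g_{x_t})(x_t)\cdot z.$$
The operators $M_j'$ and $G'$ are defined in the same way from $y_t$. By (H), the constants of Lemma 6 are uniform in $x,y,t$. Moreover $|k|^2=\dot\Gamma_t$ and $u_0=|e_0\rangle\langle e_0|$.

Fix $m,N$. For $i\le m+N$ put $\mathcal E_i=e^{-Ct}\|u_t\|_{(i)}^2$, with a common large $C$. By (7), $\dot{\mathcal E}_i\le-\frac14\dot\Gamma_t\,\mathcal E_{i-1}$. It follows that
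$$\sum_{i=0}^N\frac{(\Gamma_t/4)^i}{i!}\,\mathcal E_{m+N-i}(t)$$
is nonincreasing, because the upper bound for its derivative telescopes. Its initial value is $\|u_0\|_{(m+N)}^2$. Since $N$ is arbitrary, (11) follows.

By (8) and (11), $\frac d{dt}\|u_t\|^2\ge-2\dot\Gamma_t\|u_t\|^2-C$. Multiply by $e^{2\Gamma_t}$ and integrate. Since $\Gamma_t$ is nondecreasing, this gives (12). ∎

Let $F_t^{x,y}$ be the Wigner density of $\Phi_t(|e_x\rangle\langle e_y|)$, and let $p'$ be the conjugate exponent of $p$. By (2), (4), (5) and (11), we have $\|\langle D\rangle^{-s}F_t^{x,y}\|_{p'}\le C\langle x-y\rangle^{-s}$. Hölder's inequality and (12) now give
$$e^{-2\Gamma_t(x,y)}-Ct\le(2\pi)^d\|F_t^{x,y}\|_2^2\le C\langle x-y\rangle^{-s}\|F_t^{x,y}\|_{s,p}.\tag{13}$$

By polarization, $|e_x\rangle\langle e_y|$ is a combination of at most four states, with coefficients of modulus at most one. So any seminorm bound on $w_t$ that is uniform over states holds for $F_t^{x,y}$ up to a factor $4$.

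## 4. Summing the interference terms

**Lemma 9.** *If a state $\rho$ satisfies $(C_\kappa)$, there is $a\in L^2(\mathbb R^{2d})$ with*
$$|\langle e_x,\rho e_y\rangle|\le\langle x-y\rangle^{-\kappa}a(x)a(y).$$
*For $\kappa=0$ one can take $\|a\|_2^2=(2\pi)^d$.*

*Proof.* For Schwartz functions $\varphi,\psi$ write $A[\varphi,\psi]=\langle T(x)\varphi,AT(y)\psi\rangle$. For each coordinate $i$,
$$(x-y)_i\,A[\varphi,\psi]=[Z_i,A][\varphi,\psi]-A[Z_i\varphi,\psi]+A[\varphi,Z_i\psi].$$
By iteration, $(x-y)_i^\kappa\langle e_x,\rho e_y\rangle$ is a finite sum of terms $A[\varphi,\psi]$ with $A$ trace class. Polar decomposition gives
$$|A[\varphi,\psi]|\le\langle T(x)\varphi,|A^*|T(x)\varphi\rangle^{1/2}\,\langle T(y)\psi,|A|T(y)\psi\rangle^{1/2}.$$
Both factors are square integrable by (3). Take $a$ to be a large multiple of the sum of all these factors and $\langle e_x,\rho e_x\rangle^{1/2}$. For $\kappa=0$ the last function alone suffices. ∎

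**Lemma 10.** *Let*
$$F(z)=\iint e^{iJ(x-y)\cdot z}\,v_{x,y}\big(z-\tfrac{x+y}2\big)\,dx\,dy,$$
*where the integral is over a bounded set. Suppose each Schwartz seminorm of $v_{x,y}$ is $O(\omega(x-y)a(x)a(y))$, where $\|a\|_2\le1$. Put $\omega_\nu=\sup\{\omega(\zeta):2^\nu\le\langle\zeta\rangle<2^{\nu+1}\}$. Then, with constants independent of the set,*
$$\|F\|_p\le C\sup\omega\quad(2\le p\le\infty),\qquad\|F\|_p\le C\sum_{\nu\ge0}2^{\nu\gamma_p}\omega_\nu\quad(1\le p<2).\tag{14}$$

*Proof.* Use the variables $\eta=(x+y)/2$ and $\zeta=x-y$, and put $N=2d+1$. Let
$$r(\eta,\zeta)=\omega(\zeta)\,a(\eta+\zeta/2)\,a(\eta-\zeta/2),\qquad R(\eta)=\|r(\eta,\cdot)\|_2.$$
By Cauchy–Schwarz, $\int r\,d\zeta\le C\sup\omega$. Hence
$$|F(z)|\le C\iint\langle z-\eta\rangle^{-N}r\,d\zeta\,d\eta\le C\sup\omega.$$

Write $F=\int F_\eta\,d\eta$, where $F_\eta$ is the integral over $\zeta$. Expanding the square and integrating by parts in $z$ gives
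$$\|\langle\cdot-\eta\rangle^NF_\eta\|_2^2\le C\iint r(\eta,\zeta)r(\eta,\zeta')\langle\zeta-\zeta'\rangle^{-N}d\zeta\,d\zeta'\le CR(\eta)^2.$$
Therefore $\|F\|_{L^2(B(z,1))}\le C(\langle\cdot\rangle^{-N}*R)(z)$. For $1\le p\le2$, Hölder's inequality on unit balls and Young's inequality give $\|F\|_p\le C\|R\|_p$. Since $\|R\|_2\le\sup\omega$, the first bound in (14) holds for $p=2$ and $p=\infty$, and so for all $p$ between them.

Let $p<2$. We have $R\le\sum_\nu\omega_\nu R_\nu$, where
$$R_\nu(\eta)^2=\int_{|\zeta|\le2^{\nu+1}}a(\eta+\zeta/2)^2\,a(\eta-\zeta/2)^2\,d\zeta.$$
Tile $\mathbb R^{2d}$ by cubes $\mathcal Q$ of side $2^{\nu+1}$. Returning to the variables $x,y$ shows that $\int_{\mathcal Q}R_\nu^2\le(\int_{3\mathcal Q}a^2)^2$. By Hölder's inequality,
$$\|R_\nu\|_{L^p(\mathcal Q)}\le2^{(\nu+1)\gamma_p}\int_{3\mathcal Q}a^2.$$
Summing over the cubes gives $\|R_\nu\|_p\le C2^{\nu\gamma_p}$. ∎

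**Proposition 11.** *Let the state $\rho$ satisfy $(C_\kappa)$. Let $m$ be a multiplier in (5), and let $\mu(\zeta)$ be its bound there. For every $N$, the function $F=m(D)w_t$ satisfies (14) with*
$$\omega(\zeta)=\mu(\zeta)\langle\zeta\rangle^{-\kappa}\sup\{(1+\Gamma_t(x,y))^{-N}:x_t-y_t=\zeta\}.$$
*For $\kappa=0$ the constants do not depend on $\rho$.*

*Proof.* Let $I_R=(2\pi)^{-d}\int_{|x|\le R}|e_x\rangle\langle e_x|\,dx$. By (3), $I_R$ increases strongly to the identity. So $\rho_R=I_R\rho I_R\to\rho$ in trace norm. Also
$$w_{\Phi_t\rho_R}=(2\pi)^{-2d}\iint_{|x|,|y|\le R}\langle e_x,\rho e_y\rangle\,F_t^{x,y}\,dx\,dy.$$
Express $F_t^{x,y}$ by (4), and change variables to $(x_t,y_t)$. By (2), the Jacobian is bounded above and below. Lemma 9, (5) and (11) verify the hypotheses of Lemma 10 for $m(D)w_{\Phi_t\rho_R}$, uniformly in $R$.

These functions converge to $m(D)w_t$ as distributions. For $p>1$ the bounds pass to the limit by duality. For $p=1$, finiteness of the bound in (14) also gives an $L^2$ bound. The limit is then a function, and duality again applies. ∎

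## 5. Proof of Theorem 1

### 5.1 Regularity

Apply Proposition 11 with $N=0$, so that $\omega(\zeta)\le C\langle\zeta\rangle^{s-\kappa}$. The right sides of (14) are finite in the stated range.

### 5.2 Sharpness

Let $\Sigma^\kappa$ be the Hilbert space of all $\psi$ such that $Z^I\psi\in L^2$ for every word of length $|I|\le\kappa$. For $\psi\in\Sigma^\kappa$, all commutators of $|\psi\rangle\langle\psi|$ of order $\le\kappa$ are bounded operators of finite rank.

Suppose that $w_{|\psi\rangle\langle\psi|}\in H^{s,p}$ for every $\psi\in\Sigma^\kappa$. Polarization and the closed graph theorem give
$$\|w_{|\psi\rangle\langle e_0|}\|_{s,p}\le C\|\psi\|_{\Sigma^\kappa}.$$
Now $\langle e_x,\psi\rangle=(2\pi)^d\langle w_{|e_x\rangle\langle e_0|},w_{|\psi\rangle\langle e_0|}\rangle_{L^2}$. By (4) and (5),
$$|\langle D\rangle^{-s}w_{|e_x\rangle\langle e_0|}(z)|\le C\langle x\rangle^{-s}\langle z-x/2\rangle^{-2d-1}.$$
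Young's inequality therefore yields
$$\big\|\langle x\rangle^s\langle e_x,\psi\rangle\big\|_{L^p(dx)}\le C\|\psi\|_{\Sigma^\kappa}.\tag{15}$$
We have $|\langle e_x,e_y\rangle|=e^{-|x-y|^2/4}$ and $\|e_y\|_{\Sigma^\kappa}\le C\langle y\rangle^\kappa$. Taking $\psi=e_y$ with $|y|\to\infty$ forces $s\le\kappa$.

For $p<2$, take a finite sum $\psi=\sum_{\nu\in\mathbb Z^{2d}}\varepsilon_\nu c_\nu\langle\nu\rangle^{-\kappa}e_\nu$ with independent random signs $\varepsilon_\nu$. Since $Z^Ie_\nu=T(\nu)(Z+\nu)^Ie_0$,
$$|\langle Z^Ie_\nu,Z^Ie_{\nu'}\rangle|\le C\langle\nu\rangle^\kappa\langle\nu'\rangle^\kappa\langle\nu-\nu'\rangle^{-2d-1}\qquad(|I|\le\kappa).$$
Thus $\|\psi\|_{\Sigma^\kappa}\le C\|c\|_{\ell^2}$.

Average the $p$-th power of (15) over the signs. On the ball $|x-\nu|<1/2$, Jensen's inequality lets us keep only the $\nu$-th term. We obtain
$$\sum_\nu|c_\nu|^p\langle\nu\rangle^{(s-\kappa)p}\le C\|c\|_{\ell^2}^p.$$
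By duality, $(\langle\nu\rangle^{s-\kappa})_\nu\in\ell^q$, where $1/q=1/p-1/2$. This means that $\kappa-s>2d/q=\gamma_p$. ∎

### 5.3 Recovering the theorem of [FLS]

In this subsection we use the Fock-space notation of [FLS]. There $D_kB=[A_k,B]$ as a form on exponential vectors, with $A_k=\frac i2(Q(k_1)-P(k_2))$. For $U(\xi)=\exp i(\xi_1P(h_1)+\xi_2Q(h_2))$ one has
$$[A_k,U(\xi)]=i\mu_k(\xi)U(\xi),\qquad\mu_k(\xi)=\langle h_1,k_1\rangle\xi_1+\langle h_2,k_2\rangle\xi_2.$$
Their hypotheses are that $\langle h_1,h_2\rangle\ne0$, that $\mu_k,\mu_l$ are linearly independent, and that $D_k^iD_l^j\rho$ is trace class for $i+j\le\kappa$.

Let $\mathsf N$ be the number operator and put $\chi=e^{-\epsilon\mathsf N}$. Both $\chi$ and $U(\xi)$ preserve the span of the exponential vectors. The operators $A_k\chi$ and $\chi A_k$ are bounded, and $[\chi^2,A_k]$ has operator norm $O(\epsilon^{1/2})$. If $B$ and $D_kB$ are trace class, then
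$$\operatorname{tr}(\chi(D_kB)U\chi)=\operatorname{tr}(BU[\chi^2,A_k])-i\mu_k\operatorname{tr}(\chi BU\chi).$$
Letting $\epsilon\to0$ gives $\operatorname{tr}((D_kB)U)=-i\mu_k\operatorname{tr}(BU)$.

It follows that for $m\le\kappa$, the function $\xi_a^m\operatorname{tr}(\rho U(\xi))$ equals $\operatorname{tr}(B_{a,m}U(\xi))$ for some trace-class $B_{a,m}$. By the Stone–von Neumann theorem, after a linear change of $\xi$ we may write $U(\xi)=e^{i\xi\cdot Z}\otimes I$ with $d=1$. Take partial traces and use $w_{[Z_a,A]}=i(J\nabla w_A)_a$. This shows that the reduced state satisfies $(C_\kappa)$, so Theorem 1 applies.

## 6. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Write $\lambda=|x-y|$. We first show that (a) is equivalent to the following statement.

(a′) *There are $R,\lambda_0>0$ such that $\Gamma_\tau(x,y)\ge1$ whenever $\lambda\ge\lambda_0$ and $\tau=R\lambda^{-\theta}$.*

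Clearly (a) implies (a′). Conversely, let $\lambda\ge C_0\lambda_0$ and put $\tau'=R(\lambda/C_0)^{-\theta}$. By (2) and monotonicity in time, $\Gamma_{\tau'}(x_\sigma,y_\sigma)\ge1$ for all $\sigma\le1$. Since
$$\Gamma_{\sigma+\tau'}(x,y)=\Gamma_\sigma(x,y)+\Gamma_{\tau'}(x_\sigma,y_\sigma),$$
we get $\Gamma_t\ge\lfloor t/\tau'\rfloor\ge ct\lambda^\theta-1$. Smaller values of $\lambda$ are covered by enlarging $C$ in (a).

*(a)⇒(c).* Apply Proposition 11 with $\kappa=0$. By (a) and (2),
$$\omega(\zeta)\le C_N\langle\zeta\rangle^s(1+t|\zeta|^\theta)^{-N}.$$
For large $N$ its supremum is $O(t^{-s/\theta})$. For $p<2$ we have $s+\gamma_p>0$, so the dyadic sum in (14) is $O(t^{-(s+\gamma_p)/\theta})$.

*(c)⇒(b).* This is immediate.

*(b)⇒(a′).* Apply (13) at $t=\tau=R\lambda^{-\theta}\le1$. It gives
$$e^{-2\Gamma_\tau(x,y)}\le C\tau+CR^{-s/\theta}.$$
Choose $R$ large and then $\lambda_0$ large. The right side is then at most $e^{-2}$.

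*(a′)⇔(d).* Let $k(\sigma)=\ell(x_\sigma)-\ell(y_\sigma)$ and $\Delta_i=f_i(x)-f_i(y)$. Then $k^{(i)}(0)=\Delta_i$, and $|k^{(r+1)}|\le C\lambda$ on $[0,1]$. Let $k_*$ be the Taylor polynomial of $k$ of degree $r$ at $0$. For fixed $R$ and $\tau=R\lambda^{-\theta}$,
$$\Big|\Gamma_\tau^{1/2}-\|k_*\|_{L^2(0,\tau)}\Big|\le C\tau^{r+3/2}\lambda\longrightarrow0\qquad(\lambda\to\infty),$$
because $(2r+3)\theta>2$. By scaling and the equivalence of norms on polynomials of degree $\le r$,
$$\|k_*\|^2_{L^2(0,\tau)}\asymp\sum_{i=0}^r\tau^{2i+1}|\Delta_i|^2=\sum_{i=0}^r\Big(R\lambda^{-\theta}|\Delta_i|^{2/(2i+1)}\Big)^{2i+1}.$$
So (a′) holds for some $R$ exactly when $\max_i\lambda^{-\theta}|\Delta_i|^{2/(2i+1)}$ is bounded below by a positive constant for large $\lambda$. This is (d). ∎

**Proof of Theorem 3.** Assume (i). Proposition 11, with $\kappa=0$ and $m(\xi)=e^{i\delta\cdot\xi}-1$, gives
$$\sup_\rho\|w_t(\cdot+\delta)-w_t\|_p\le C\sup_\zeta\,\min(1,|\delta|\langle\zeta\rangle)\,\epsilon_t(\zeta).$$
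Here $\epsilon_t\le1$, and $\epsilon_t(\zeta)\to0$ as $|\zeta|\to\infty$. The right side tends to $0$ with $\delta$, which proves (ii).

Suppose (i) fails. Then for some $t_0$, $\Gamma_{t_0}$ is bounded along a sequence of pairs with $|x-y|\to\infty$. By (12), $\|u_t^{x,y}\|\ge c>0$ along this sequence for all sufficiently small $t$. Fix such a $t$, and put $v=w_{u_t}$ and $\zeta=x_t-y_t$. By (11), the profiles $v$ are bounded in the Schwartz space. Since $\|v\|_2^2\le\|v\|_p\|v\|_{p'}$, we get $\|v\|_p\ge c'>0$.

Take $\delta=\pi J\zeta/|\zeta|^2$, which tends to $0$ along the sequence. By (4),
$$\|F_t^{x,y}(\cdot+\delta)-F_t^{x,y}\|_p=\|v(\cdot+\delta)+v\|_p\ge2c'-C|\delta|.$$
So (ii) fails.

Finally, suppose $w_t\in H^{s,p}$ for every state, with $s>0$. By the closed graph theorem, $A\mapsto w_{\Phi_tA}$ is bounded from the trace class to $H^{s,p}$. This contradicts (13) along the same sequence. ∎

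## 7. Proofs of the corollaries

Suppose $\tilde b,\tilde\ell$ are Lipschitz and differ from $b,\ell$ by bounded functions. By Gronwall's inequality, the trajectories of $b$ and $\tilde b$ from the same point stay a bounded distance apart on $[0,1]$. Hence
$$|\Gamma_t^{1/2}-\tilde\Gamma_t^{1/2}|\le C.$$
Conditions (a) and (i) may therefore be checked on $(\tilde b,\tilde\ell)$. The equivalence of (a) and (d) also applies to smooth $(\tilde b,\tilde\ell)$, since its proof concerns only the ordinary differential equation.

**Proof of Corollary 4.** Replace $(b,\ell)$ by $(B,\Lambda)$, so that $f_i(x)=\Lambda B^ix$. If $x-y$ lies in every $\ker\Lambda B^i$, then $\tilde\Gamma_t(x,y)=0$. So (i) fails when this intersection is nontrivial.

Otherwise $\max_{i\le r}|\Lambda B^i\zeta|\ge c|\zeta|$. This gives (d), and hence (a), for $\theta=2/(2r+1)$; condition (a) then holds for all smaller $\theta$. For $x-y\in\bigcap_{i<r}\ker\Lambda B^i\ne\{0\}$, the left side of (d) is $O(|x-y|^{2/(2r+1)})$. So no larger $\theta$ works. ∎

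**Proof of Corollary 5.** The drift is the Hamiltonian vector field plus the friction terms $-\beta\mathsf q_1$ and $-\beta\mathsf p_1$ in the equations for $\mathsf q_1$ and $\mathsf p_1$. Replace $U_i'(a)$ by its average over $[a,a+R_i]$. This changes the drift by a bounded function. The new $U_i''$ equals $(U_i'(a+R_i)-U_i'(a))/R_i$. It is bounded, has constant sign, and is bounded away from zero.

Order the coordinates as $\mathsf q_1,\mathsf p_1,\dots,\mathsf q_d,\mathsf p_d$, and put $r=2d-1$. The difference $\eta=(\eta_0,\dots,\eta_r)$ of two trajectories solves $\dot\eta=A(\sigma)\eta$, where
$$|A_{ij}|\le C,\qquad A_{ij}=0\quad(j>i+1),\qquad\varepsilon_iA_{i,i+1}\ge c>0,\tag{16}$$
with fixed signs $\varepsilon_i$.

We claim that every measurable $A$ satisfying (16) on $[0,1]$ obeys
$$\int_0^1\eta_0^2\ge c_1|\eta(0)|^2,$$
with a uniform $c_1>0$. If not, take a sequence with $|\eta(0)|=1$ and $\int_0^1\eta_0^2\to0$. Along a subsequence, $\eta$ converges uniformly and $A$ converges weak-$*$ in $L^\infty$. The limit solves a system satisfying (16), and it has $\eta_0\equiv0$. The equations then give successively $\eta_1\equiv0,\dots,\eta_r\equiv0$. This contradicts $|\eta(0)|=1$.

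For $t\le1$, the rescaled vector $\hat\eta_i(\sigma)=t^i\eta_i(t\sigma)$ solves the system with coefficients $t^{i+1-j}A_{ij}(t\sigma)$. These again satisfy (16). Hence
$$\tilde\Gamma_t\ge t\int_0^1\hat\eta_0^2\ge c_1t^{2r+1}|x-y|^2\ge c_1\big(t|x-y|^{2/(2r+1)}-1\big).$$
This is (a) with $\theta=2/(4d-1)$.

If $\beta=0$, take $x-y$ of length $\lambda$ in the $\mathsf p_d$ direction. Then $|\hat\eta(0)|=t^r\lambda$, so $\tilde\Gamma_t\le Ct^{2r+1}\lambda^2$. At $t=\lambda^{-2/(2r+1)}$ this is bounded, which rules out every larger $\theta$. ∎

## References

[AKN] L. Amour, M. Khodja, J. Nourrigat, *The semi-classical limit of the time dependent Hartree–Fock equation. I. The Weyl symbol of the solution*, arXiv:1112.6185.

[CGM] P. Costa Rico, P. Gondolf, T. Möbus, *Instantaneous Sobolev regularization for dissipative bosonic dynamics*, arXiv:2512.04066.

[FG] F. Fagnola, F. Girotti, *Irreducibility and regularisation properties of Gaussian quantum Markov semigroups*, arXiv:2609.01547.

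[FLS] U. Franz, R. Léandre, R. Schott, *Malliavin calculus and Skorohod integration for quantum stochastic processes*, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 4 (2001), 11–38; arXiv:math/0004088.

[GLPS] E. M. Graefe, B. Longstaff, T. Plastow, R. Schubert, *Lindblad dynamics of Gaussian states and their superpositions in the semiclassical limit*, arXiv:1710.02022.

[GZ] J. Galkowski, M. Zworski, *Classical–quantum correspondence in Lindblad evolution*, arXiv:2403.09345.

[He] K. Hepp, *The classical limit for quantum mechanical correlation functions*, Comm. Math. Phys. 35 (1974), 265–277.

[HP] R. L. Hudson, K. R. Parthasarathy, *Quantum Ito's formula and stochastic evolutions*, Comm. Math. Phys. 93 (1984), 301–323.

[S] H. F. Smith, *Lindblad evolution with subelliptic diffusion*, arXiv:2601.04489.

[SP] R. Schubert, T. Plastow, *Decoherence time scales and the Hörmander condition*, arXiv:2307.08799.

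[T] J. Toft, *Products on Schatten–von Neumann classes and modulation spaces*, arXiv:0902.2654.

[Z] M. Zworski, *Semiclassical Analysis*, Graduate Studies in Mathematics 138, AMS, 2012.
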